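\documentclass[12pt,a4paper]{article}
\usepackage[hmargin=2.5cm,vmargin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\nt}{\noindent}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{Champagne subregions without a separation condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition, in terms of centres and radii, for the discs removed in a champagne subregion of the unit disc to be unavoidable for Brownian motion. In contrast with the criteria of Ortega-Cerd\`a and Seip, Gardiner and Ghergu, and Pres, no separation is assumed. The same series determines the harmonic measure of the discs up to a constant factor. The result extends to simply connected plane domains and, in higher dimensions, to bounded uniform domains and the whole space.
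\end{abstract}

\section{Introduction}

We write $B(x,r)$ for open balls, $B$ for the unit disc and $\sigma$ for normalised arclength on $\partial B$. Let $B_k=\overline{B}(x_k,r_k)$ $(k\in\N)$ be pairwise disjoint closed discs in $B\setminus\{0\}$, and put
\[
E=\bigcup_k B_k,\qquad \delta_k=1-|x_k|,\qquad w_k=\left\{\log\frac{\delta_k}{r_k}\right\}^{-1}.
\]
If $\delta_k\to0$ and $\sup r_k/\delta_k<1$, then $\Omega=B\setminus E$ is called a \emph{champagne subregion} of $B$. We always number the discs so that $|x_1|\le|x_2|\le\cdots$. Let $\omega(E)$ be the harmonic measure of $E$ in $\Omega$ at $0$, that is, the probability that Brownian motion from the origin meets $E$ before $\partial B$. The set $E$ is \emph{unavoidable} if $\omega(E)=1$.

Akeroyd \cite{ak} found unavoidable configurations with $\sum r_k$ arbitrarily small. Ortega-Cerd\`a and Seip \cite{os} characterised unavoidability for regularly spaced discs, and Gardiner and Ghergu \cite{gg} treated more general separated configurations in the unit ball of $\R^n$ $(n\ge3)$. For the disc, Pres \cite[Theorem 1.1]{pres} proved the result below, in which we use the notation
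\[
S_I(y)=\sum_{k\in I}\frac{\delta_k^2}{|y-x_k|^2}\,w_k\qquad(I\subset\N,\ y\in\partial B).
\]

\nt\textbf{Theorem A} \emph{Let $\Omega=B\setminus E$ be a champagne subregion of $B$.}
\begin{enumerate}
\item[(a)] \emph{Divergence of $S_\N$ at $\sigma$-almost every point is necessary for $E$ to be unavoidable.}
\item[(b)] \emph{It is also sufficient, provided that for some $\varepsilon>0$}
\begin{equation}\label{sep}
|x_j-x_k|\ge\varepsilon\,\delta_k\sqrt{w_k}\qquad(j\ne k).
\end{equation}
\end{enumerate}

\nt There is a similar result in the whole space \cite[Theorem 6]{gg}, which followed work of Carroll and Ortega-Cerd\`a \cite{co}.
\medskip

\nt\textbf{Theorem B} \emph{Let $n\ge3$, and let $E$ be a locally finite union of disjoint closed balls $\overline B(x_k,r_k)$ in $\R^n\setminus\{0\}$ such that $\inf_{j\ne k}|x_j-x_k|^n|x_k|^{-2}r_k^{2-n}>0$. Then Brownian motion hits $E$ almost surely if and only if $\sum_k(r_k/|x_k|)^{n-2}=\infty$.}
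\medskip

Hansen and Netuka \cite{hn} have since given an optimal answer to the question of how small an unavoidable configuration can be. Criteria for a \emph{given} configuration have been extended to other processes by Mimica and Vondra\v{c}ek \cite{mv1,mv2} and by Hansen \cite{h2}, again under separation or regular spacing hypotheses. Without such hypotheses one has Wiener-type tests (see \cite[Corollary 7.4.4]{ae} and \cite{h2}), but their terms involve capacities of unions of arbitrarily many balls. Separation is what has allowed those capacities to be estimated.

We will remove the separation hypothesis altogether. The series of Theorem A turns out to be the correct one for every configuration, once we omit the discs which are screened by earlier ones. Let
\begin{equation}\label{green}
G(x,z)=\log\left|\frac{1-\bar zx}{x-z}\right|=\frac12\log\left(1+\frac{(1-|x|^2)(1-|z|^2)}{|x-z|^2}\right)
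\end{equation}
be the Green function of $B$. We examine the discs once, in order, and define $J\subset\N$ by
\begin{equation}\label{rule}
k\in J\quad\mbox{if and only if}\quad\sum_{j\in J,\ j<k}w_j\,G(x_j,x_k)\le1.
\end{equation}
Thus $1\in J$, and each decision requires only a finite sum of elementary functions of the centres and radii.

\begin{theorem}\label{main}
Let $\Omega=B\setminus E$ be any champagne subregion of $B$.
\begin{itemize}
\item[(a)] The following are equivalent:
\begin{itemize}
\item[(i)] $E$ is unavoidable;
\item[(ii)] $S_J(y)=\infty$ for $\sigma$-almost every $y\in\partial B$;
\item[(iii)] there is a set $I\subset\N$ such that $S_I(y)=\infty$ for $\sigma$-almost every $y\in\partial B$ and
\[
\sup_{k\in I}\sum_{j\in I,\ j<k}w_j\,G(x_j,x_k)<\infty.
\]
\end{itemize}
\item[(b)] For every $y\in\partial B$, the set $E$ is minimally thin at $y$ if and only if $S_J(y)<\infty$.
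\item[(c)] If $|x_1|\ge1/2$, then
\[
C^{-1}\int_{\partial B}\min\{1,S_J\}\,d\sigma\le\omega(E)\le C\int_{\partial B}\min\{1,S_J\}\,d\sigma,
\]
where $C$ depends only on $\sup r_k/\delta_k$.
\end{itemize}
\end{theorem}

The proof uses only one property of the disc. Let $D\subset\R^n$ $(n\ge2)$ be a domain with a Green function $G$, normalised to have singularity $\log(1/|x-z|)$ or $|x-z|^{2-n}$. We say that $D$ has the \emph{triangle property} if there are a function $m:D\to(0,\infty)$ and a constant $\gamma\ge1$ such that $d(x,z)=m(x)m(z)/G(x,z)$ satisfies
\begin{equation}\label{tri}
d(x,z)\le\gamma\max\{d(x,y),d(y,z)\}\qquad(x,y,z\in D).
\end{equation}
For $n\ge3$ this is obvious when $D=\R^n$, and Hansen \cite{h1} proved it for all bounded uniform domains, which include balls and bounded Lipschitz domains. We check it for $B$ in Section 2. By conformal invariance it then holds in every simply connected domain $D\subsetneq\R^2$.

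Fix $x_0\in D$. Let $E$ be the union of pairwise disjoint closed balls $B_k=\overline B(x_k,r_k)$ in $D$, and let $\sigma_k$ be normalised surface measure on $\partial B_k$. We assume that, for some $\theta<1$,
\begin{equation}\label{balls}
r_k\le\theta\dist(x_k,\{x_0\}\cup\partial D)\quad(k\in\N),\qquad G(x_0,x_k)\mbox{ decreases to }0.
\end{equation}
(Monotonicity is always meant in the wide sense.) We take any weights $w_k$ such that
\begin{equation}\label{weights}
A^{-1}\le w_k\int G(x,x_k)\,d\sigma_k(x)\le A\qquad(k\in\N)
\end{equation}
for some $A\ge1$, and again define $J$ by \eqref{rule}. One may use $w_k=r_k^{n-2}$ if $n\ge3$. If $D$ is a simply connected plane domain, Koebe's theorem allows $w_k=\{\log(\dist(x_k,\partial D)/r_k)\}^{-1}$. In both cases $A$ depends only on $\theta$.

Let $R_u^E$ be the reduced function of $u$ relative to $E$ in $D$, that is, the infimum of the positive superharmonic functions on $D$ which majorise $u$ on $E$. We call $E$ unavoidable if $R_1^E(x_0)=1$. Let $\Delta_1$ be the set of minimal positive harmonic functions $h$ on $D$ with $h(x_0)=1$, and let $\mu_1$ be the probability measure on $\Delta_1$ in the Martin representation $1=\int h\,d\mu_1(h)$. Recall that $E$ is \emph{minimally thin} at $h\in\Delta_1$ if $R_h^E\not\equiv h$.

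\begin{theorem}\label{general}
Suppose that \eqref{tri}, \eqref{balls} and \eqref{weights} hold, and let
\[
S(h)=\sum_{k\in J}w_k\,G(x_0,x_k)\,h(x_k)\qquad(h\in\Delta_1).
\]
\begin{itemize}
\item[(a)] There is a constant $C=C(n,\gamma,\theta,A)$ such that
\[
C^{-1}\min\{1,S(h)\}\le R_h^E(x_0)\le C\min\{1,S(h)\}\qquad(h\in\Delta_1).
\]
\item[(b)] $E$ is minimally thin at $h\in\Delta_1$ if and only if $S(h)<\infty$.
\item[(c)] $E$ is unavoidable if and only if $S(h)=\infty$ for $\mu_1$-almost every $h$.
\end{itemize}
\end{theorem}

For $n\ge3$ and $x_0=0$, the criterion in the unit ball is that $\sum_{k\in J}(1-|x_k|)^2r_k^{n-2}|y-x_k|^{-n}$ diverges for almost every boundary point $y$. In $\R^n$ it is that $\sum_{k\in J}(r_k/|x_k|)^{n-2}=\infty$. These are separation-free versions of the results of \cite{gg}.

Returning to the disc, we also obtain sufficient conditions which involve no selection. Let
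\[
\Lambda_k=1+\sum_{j:\ 0<|x_j-x_k|\le\delta_k/2}w_j\log\frac{\delta_k}{|x_j-x_k|}.
\]
For an increasing function $\psi:(0,1]\to(0,\infty)$ we consider the condition
\begin{equation}\label{mass}
\sum_{j:\ 0<|x_j-x_k|\le t\delta_k}w_j\le\psi(t)\qquad(k\in\N,\ 0<t\le1/2).
\end{equation}

\begin{cor}\label{dini}
The following hold for champagne subregions $B\setminus E$ of the unit disc.
\begin{itemize}
\item[(a)] $E$ is unavoidable whenever
\[
\sum_k\frac{\delta_k^2}{|y-x_k|^2}\,\frac{w_k}{\Lambda_k}=\infty\quad\mbox{for $\sigma$-almost every }y\in\partial B.
\]
\item[(b)] If \eqref{mass} holds and $\int_0^1\psi(t)t^{-1}dt<\infty$, then $E$ is unavoidable if and only if $S_\N=\infty$ $\sigma$-almost everywhere.
\item[(c)] If $\psi(t)/t$ is decreasing and $\int_0^1\psi(t)t^{-1}dt=\infty$, then there is an avoidable configuration which satisfies \eqref{mass} and has $S_\N=\infty$ everywhere on $\partial B$.
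\end{itemize}
\end{cor}

\begin{remark}\label{strict}
Condition \eqref{sep} implies \eqref{mass} with $\psi(t)=36\varepsilon^{-2}t^2$. So Corollary \ref{dini}(b) already contains Theorem A(b), and it allows $t^2$ to be replaced by $\{\log(e/t)\}^{-\alpha}$ for any $\alpha>1$. By part (c), $\alpha=1$ is not allowed. Further, there is a configuration, unavoidable by Corollary \ref{dini}(b), which becomes avoidable whenever discs are deleted or shrunk so as to achieve \eqref{sep}. These assertions are justified after the proof of the corollary.
\end{remark}

Our proof uses neither a Wiener-type test nor the quasiadditivity theorem of Aikawa and Borichev \cite{ab}, on which \cite{gg,pres} rely. The reduction to minimal thinness is taken from those two papers. The closest precedent known to us for passing to a subfamily is due to Asselah and Schapira \cite{as}. By a random choice, they extract from a finite family of equal balls in $\mathbb Z^n$ a subfamily whose capacity is comparable both to that of the whole family and to the sum of the capacities of its members. The rule \eqref{rule} is deterministic, allows arbitrary radii, and serves all boundary points at once. Several standard devices are credited where they appear. Background on reduced functions and the Martin boundary can be found in \cite{ag}.

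\section{Proof of Theorems \ref{main} and \ref{general}}

We work in the setting of Theorem \ref{general}. Let $g=G(x_0,\cdot)$, and write $G\mu=\int G(\cdot,z)\,d\mu(z)$. For a positive superharmonic function $u$ on $D$ we put $u_k=\int u\,d\sigma_k$, and we put $G_{jk}=\int G\sigma_j\,d\sigma_k$. For $h\in\Delta_1$, the mean value property and \eqref{weights} give
\[
g_k=g(x_k),\qquad h_k=h(x_k),\qquad G_{jk}=G(x_j,x_k)\ \ (j\ne k),\qquad A^{-1}\le w_kG_{kk}\le A.
\]

\begin{lemma}\label{harnack}
There is a constant $c_1=c_1(n,\theta)\ge1$ such that every positive superharmonic function $u$ on $D$ satisfies $u\ge u_k/c_1$ on $B_k$. If $u=g$ or $u\in\Delta_1$, then also $u\le c_1u_k$ on $B_k$.
\end{lemma}

\begin{proof}
The second statement is Harnack's inequality in $B(x_k,r_k/\theta)$. For the first, $u$ majorises its Poisson integral in $B(x_k,r_k)$, so $u\ge c(n)u_k$ on $\overline B(x_k,r_k/2)$. By the minimum principle, $u\ge c(n)u_k\phi$ on the shell $r_k/2<|x-x_k|<r_k/\theta$, where $\phi$ is the harmonic function with value $1$ on the inner sphere and $0$ on the outer one. Finally, $\phi\ge c(n,\theta)>0$ where $|x-x_k|\le r_k$.
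\end{proof}

Since $g\le c_1g_k$ on $B_k$ and $g_k\to0$, the balls are locally finite in $D$. Hence $D\setminus E$ is a domain, and $R_u^E$ is superharmonic because $E$ is not thin at any of its points. We will use the following standard facts.

The \emph{domination principle} \cite[Section 5.1]{ag} says that, if a finite potential $G\mu$ is majorised by a positive superharmonic function on a Borel set carrying $\mu$, then it is majorised by that function on $D$. The set $E$ is minimally thin at $h$ if and only if $R_h^E$ is a potential \cite[Section 9.2]{ag}. By the minimum principle in $D\setminus E$, this is also equivalent to $R_h^E(x_0)<1$. Lastly, $R_u^E(x_0)$ is the integral of $u$ against the balayage onto $E$ of the unit mass at $x_0$, so Fubini's theorem gives
\begin{equation}\label{average}
R_1^E(x_0)=\int_{\Delta_1}R_h^E(x_0)\,d\mu_1(h).
\end{equation}

The triangle property enters only through the next lemma, which is a form of Ptolemy's inequality for quasi-metrics (see \cite{fnv}).

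\begin{lemma}\label{ptolemy}
If $h\in\Delta_1$ and $j,k\in\N$, then $\min\{G_{jk},\,g_jh_k\}\le\gamma^2g_kh_j$.
\end{lemma}

\begin{proof}
We may assume that $j\ne k$. For distinct $a,b,c,z\in D$ we have
\[
d(a,b)\,d(c,z)\le\gamma^2\max\{d(a,c)\,d(b,z),\ d(a,z)\,d(b,c)\}.
\]
Indeed, by symmetry we may suppose that $d(a,c)$ is the least of the four distances on the right. Then \eqref{tri} gives $d(a,b)\le\gamma d(b,c)$ and $d(c,z)\le\gamma d(a,z)$. The function $m$ cancels from the inequality, leaving
\[
\min\{G(a,c)G(b,z),\ G(a,z)G(b,c)\}\le\gamma^2G(a,b)G(c,z).
\]
Take $a=x_0$, $b=x_k$, $c=x_j$ and divide by $G(x_0,z)$. Now let $z$ tend to the Martin boundary in such a way that $G(\cdot,z)/G(x_0,z)\to h$.
\end{proof}

\subsection{Quasiadditive weights}

We call a sequence $(a_k)$ of nonnegative numbers \emph{$M$-quasiadditive} if
\begin{equation}\label{qa}
\sum_{j,k\in F}a_ja_kG_{jk}\le M\sum_{k\in F}a_k\qquad\mbox{for every finite }F\subset\N.
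\end{equation}
By the symmetry of $G_{jk}$, a one-sided bound is enough for this:
\begin{equation}\label{oneside}
\mbox{if }\sum_{j\in I,\ j<k}w_jG_{jk}\le b\mbox{ for all }k\in I,\mbox{ then }(w_k1_I(k))\mbox{ is $(A+2b)$-quasiadditive.}
\end{equation}
Inequality \eqref{qa} tests a quadratic form on indicator functions only. Maz'ya's truncation argument for capacitary inequalities \cite{maz} extends it to all nonnegative functions.

\begin{lemma}\label{hardy}
If $(a_k)$ is $M$-quasiadditive, $F\subset\N$ is finite and $f_k\ge0$, then
\[
\sum_{j,k\in F}a_ja_kf_jf_kG_{jk}\le16c_1^2M\sum_{k\in F}a_kf_k^2.
\]
\end{lemma}

\begin{proof}
Let $\mathcal D(u,v)$ be the Dirichlet integral on $D$, normalised so that $\mathcal D(G\mu,G\nu)=\int G\mu\,d\nu$ for measures of finite energy \cite[Chapter 1.XIII]{doob}, and let $\mathcal D(u)=\mathcal D(u,u)$. Put $u=\sum_{j\in F}a_jf_jG\sigma_j$. We may assume that $u>0$. The sum to be estimated is $\mathcal D(u)=\sum_{k\in F}a_kf_ku_k$.

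For $l\in\mathbb Z$ let
\[
F_l=\{k\in F:2^{l+1}\le\min_{B_k}u<2^{l+2}\},\qquad\nu_l=\sum_{k\in F_l}a_k\sigma_k,
\]
and let $v_l=\min\{u,2^{l+1}\}-\min\{u,2^l\}$. Then $v_l$ is a difference of potentials of finite energy, and it equals $2^l$ on the support of $\nu_l$. By the Cauchy--Schwarz inequality and \eqref{qa}, the total mass $\|\nu_l\|$ satisfies
\[
2^l\|\nu_l\|=\mathcal D(v_l,G\nu_l)\le\mathcal D(v_l)^{1/2}(M\|\nu_l\|)^{1/2}.
\]
Thus $4^l\|\nu_l\|\le M\mathcal D(v_l)$. Almost everywhere, $\nabla v_l$ equals $\nabla u$ on $\{2^l<u<2^{l+1}\}$ and vanishes elsewhere, so $\sum_l\mathcal D(v_l)\le\mathcal D(u)$. Lemma \ref{harnack} now yields
\[
\sum_{k\in F}a_ku_k^2\le16c_1^2\sum_l4^l\|\nu_l\|\le16c_1^2M\,\mathcal D(u).
\]
Hence
\[
\mathcal D(u)^2=\Big(\sum_{k\in F}a_kf_ku_k\Big)^2\le16c_1^2M\,\mathcal D(u)\sum_{k\in F}a_kf_k^2,
\]
and we divide by $\mathcal D(u)$.
\end{proof}

The next lemma is the second moment bound for hitting probabilities (cf.\ \cite{bpp}). We include a short analytic proof, in the spirit of the iterated inequalities of \cite{gv}.

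\begin{lemma}\label{moment}
Let $K$ be a finite union of the balls $B_k$, and let $\mu\ne0$ be a combination of the corresponding measures $\sigma_k$ with nonnegative coefficients. Then, for $h\in\Delta_1$,
\[
\left(\int gh\,d\mu\right)^2\le2R_h^K(x_0)\iint g(x)G(x,z)h(z)\,d\mu(z)\,d\mu(x).
\]
\end{lemma}

\begin{proof}
Let $u=G(h\mu)$, which is finite and continuous. For $s>0$ let $\nu_s$ be the restriction of $h\mu$ to $\{u\le sh\}$. If $v$ is positive and superharmonic on $D$ and $v\ge h$ on $K$, then $G\nu_s\le u\le sv$ on $K\cap\{u\le sh\}$. By the domination principle $G\nu_s\le sv$ on $D$. Hence $G\nu_s(x_0)\le sR$, where $R=R_h^K(x_0)>0$. The double integral therefore equals
\[
\int\frac uh\,gh\,d\mu=\int_0^\infty\{u(x_0)-G\nu_s(x_0)\}\,ds\ge\int_0^\infty\{u(x_0)-sR\}^+ds=\frac{u(x_0)^2}{2R}.
\]
Since $u(x_0)=\int gh\,d\mu$, the lemma follows.
\end{proof}

\begin{lemma}\label{lower}
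If $(a_k)$ is $M$-quasiadditive and $h\in\Delta_1$, then
\[
R_h^E(x_0)\ge c_2\min\Big\{1,\sum_ka_kg_kh_k\Big\},
\]
where $c_2=c_2(n,\gamma,\theta,M)>0$. If the series diverges, then $E$ is not minimally thin at $h$.
\end{lemma}

\begin{proof}
Put $q_k=g_kh_k$. By Lemma \ref{ptolemy}, either $G_{jk}\le\gamma^2g_kh_j$ or $g_jh_k\le\gamma^2g_kh_j$. In the second case $(g_jh_k)^2\le\gamma^2q_jq_k$. So in both cases
\[
g_jG_{jk}h_k\le\gamma^2q_jq_k+\gamma\,G_{jk}\sqrt{q_jq_k}.
\]
Let $F$ be a finite set with $T=\sum_{k\in F}a_kq_k>0$. Lemma \ref{hardy}, with $f_k=\sqrt{q_k}$, shows that
\[
\sum_{j,k\in F}a_ja_k\,g_jG_{jk}h_k\le\gamma^2T^2+16\gamma c_1^2MT.
\]
We apply Lemma \ref{moment} to $K=\bigcup_{k\in F}B_k$ and $\mu=\sum_{k\in F}a_k\sigma_k$, and use Lemma \ref{harnack} to replace $g$ and $h$ by their values at the centres. This gives
\begin{equation}\label{finite}
R_h^K(x_0)\ge\frac{T}{2c_1^6(\gamma^2T+16\gamma c_1^2M)}\ge c_2\min\{1,T\}.
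\end{equation}
The first assertion follows on letting $F$ increase to $\N$.

Suppose that the series diverges, and let $E_N=\bigcup_{k\ge N}B_k$. By \eqref{finite}, $R_h^{E_N}(x_0)\ge c_2$ for every $N$. The functions $R_h^{E_N}$ decrease with $N$, and on any relatively compact open subset of $D$ they are eventually harmonic. Their limit is thus a strictly positive harmonic minorant of $R_h^E$. Hence $R_h^E$ is not a potential.
\end{proof}

\subsection{The omitted discs}

It remains to show that the balls omitted by \eqref{rule} are controlled by those retained. This is where the order of the balls matters.

\begin{proof}[Proof of Theorem \ref{general}]
By \eqref{rule} and \eqref{oneside}, the sequence $(w_k1_J(k))$ is $(A+2)$-quasiadditive. Lemma \ref{lower} gives the lower bound in (a), and shows that $E$ is not minimally thin at $h$ when $S(h)=\infty$.

Now suppose that $S(h)<\infty$, and let
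\[
u=\sum_{j\in J}w_jh_j\,G\sigma_j,\qquad\eta_k=g_k\sum_{j\in J,\ j<k}w_jh_j=\sum_{j\in J,\ j<k}w_jg_jh_j\,\frac{g_k}{g_j}.
\]
Since $u(x_0)=S(h)$, the function $u$ is a potential, and $u>0$ because $1\in J$. Since $(g_k)$ decreases to $0$, we have $\eta_k\le S(h)$ for all $k$, and $\eta_k\to0$ by dominated convergence. We claim that
\begin{equation}\label{claim}
h\le c_3u\ \mbox{ on }B_k\quad\mbox{whenever}\quad\eta_k\le\frac1{2\gamma^2},
\end{equation}
where $c_3=c_1^2\max\{A,2\gamma^2\}$.

If $k\in J$, then $u_k\ge w_kh_kG_{kk}\ge h_k/A$. Suppose that $k\notin J$, and let $j<k$. By Lemma \ref{ptolemy}, either $G_{jk}\le\gamma^2g_kh_j$, or else $h_k\le\gamma^2(g_k/g_j)h_j\le\gamma^2h_j$. In both cases
\[
G_{jk}\le\gamma^2g_kh_j+\gamma^2\frac{h_j}{h_k}\,G_{jk}.
\]
We multiply by $w_j$, sum, and use \eqref{rule} to obtain
\[
1<\sum_{j\in J,\ j<k}w_jG_{jk}\le\gamma^2\eta_k+\gamma^2\frac{u_k}{h_k}.
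\]
Hence $u_k\ge h_k/(2\gamma^2)$ if $\eta_k\le1/(2\gamma^2)$. Whether or not $k\in J$, \eqref{claim} now follows from Lemma \ref{harnack}.

If $S(h)\le1/(2\gamma^2)$, then \eqref{claim} applies to every $k$, and so $R_h^E(x_0)\le c_3u(x_0)=c_3S(h)$. For all larger values of $S(h)$ we use $R_h^E(x_0)\le h(x_0)=1$. This proves (a).

Whenever $S(h)<\infty$, \eqref{claim} applies to all but finitely many $k$. On the remaining balls $h/u$ is bounded. So a multiple of the potential $u$ majorises $h$ on $E$, and $E$ is minimally thin at $h$. This proves (b). Part (c) follows from (b) and \eqref{average}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first verify \eqref{tri} for $B$, with $m(x)=1-|x|^2$ and $\gamma=25$. We may assume that $x,y,z$ are distinct and, by symmetry, that $|x-y|\ge|x-z|/2$. By \eqref{green},
\[
d(x,z)=\Phi\big(m(x)m(z),|x-z|^2\big),\qquad\mbox{where }\ \Phi(s,t)=\frac{2s}{\log(1+s/t)}.
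\]
The function $\Phi$ is homogeneous of degree one, increases in each variable, and satisfies $2t\le\Phi(s,t)\le2(s+t)$. If $m(y)\ge m(z)/4$, it follows that $d(x,y)\ge d(x,z)/4$. Otherwise $m(z)\le3|y-z|$, because $m$ is $2$-Lipschitz. Using also $m(x)\le m(z)+2|x-z|$, we get
\[
d(x,z)\le2\{|x-z|+m(z)\}^2\le2\{2|x-y|+3|y-z|\}^2\le25\max\{d(x,y),d(y,z)\}.
\]

Take $x_0=0$. Since $r_k<|x_k|$ and $r_k/|x_k|\to0$, condition \eqref{balls} holds for some $\theta<1$. If $|x_1|\ge1/2$ we can take $\theta=\sup r_k/\delta_k$. Condition \eqref{weights} holds because $G_{kk}=\log\{(1-|x_k|^2)/r_k\}$. The set $\Delta_1$ consists of the Poisson kernels $h(x)=(1-|x|^2)/|y-x|^2$, where $y\in\partial B$, and $\mu_1$ corresponds to $\sigma$. For such $h$,
\[
\frac{\delta_k^2}{|y-x_k|^2}\le g_kh_k=\frac{1-|x_k|^2}{|y-x_k|^2}\log\frac1{|x_k|}\le\frac2{|x_1|}\,\frac{\delta_k^2}{|y-x_k|^2}.
\]
Theorem \ref{general} and \eqref{average} now give (b), (c) and the equivalence of (i) and (ii). Clearly (ii) implies (iii), with $I=J$. Finally, (iii) implies (i) by \eqref{oneside}, Lemma \ref{lower} and \eqref{average}.
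\end{proof}

\section{Proof of Corollary \ref{dini}}

\begin{proof}[Proof of Corollary \ref{dini}(a)]
By Lemma \ref{lower} and \eqref{average}, it is enough to show that $a_k=w_k/\Lambda_k$ satisfies \eqref{qa} for some $M$. Here $C$ will denote constants depending only on $\sup r_k/\delta_k$; note that $w_k\le C$. The diagonal terms in \eqref{qa} satisfy $a_k^2G_{kk}\le Aa_k$. We call a pair $j<k$ \emph{close} if $|x_j-x_k|\le\delta_k/2$, and \emph{distant} otherwise.

For a close pair we have $\delta_k\le\delta_j\le3\delta_k/2$. Since $1+6s^2\le s^6$ for $s\ge2$, \eqref{green} gives
\[
G_{jk}\le\frac12\log\left(1+\frac{6\delta_k^2}{|x_j-x_k|^2}\right)\le3\log\frac{\delta_k}{|x_j-x_k|}\le3\log\frac{\delta_j}{|x_j-x_k|}.
\]
Moreover $j$ occurs in the sum defining $\Lambda_k$, and $k$ in that defining $\Lambda_j$. Summing over the close pairs in a finite set $F$, we obtain
\[
\sum2a_ja_kG_{jk}\le\sum w_jw_k(\Lambda_j^{-2}+\Lambda_k^{-2})G_{jk}\le3\sum_{k\in F}\frac{w_k(\Lambda_k-1)}{\Lambda_k^2}\le3\sum_{k\in F}a_k.
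\]

It remains to show that, for fixed $k$, the sum of $a_jG_{jk}$ over distant pairs $j<k$ is at most $C$. For such a pair $\delta_j\le3|x_j-x_k|$, so
\begin{equation}\label{far}
G_{jk}\le\frac{2\delta_j\delta_k}{|x_j-x_k|^2}\le\frac{32\,\delta_j\delta_k}{(\delta_j+|x_j-x_k|)^2}.
\end{equation}
Fix $l\ge0$, and divide the centres with $2^{-l-1}<\delta_j\le2^{-l}$ into groups by means of a square grid of mesh $2^{-l-3}$. If the weights $w_j$ in a group have sum $W$, then each member satisfies $\Lambda_j\ge1+(W-w_j)\log2\ge W/C$. So the numbers $a_j$ in a group have sum at most $C$.

These centres lie in an annulus of width $2^{-l-1}$. Hence, for $s=0,1,\dots$, at most $C2^s$ of the groups meet $B(x_k,2^{s-l})$. By \eqref{far}, the annulus contributes at most
\[
C\delta_k2^l\sum_{s\ge0}2^s4^{-s}\le C\delta_k2^l.
\]
Since $\delta_j\ge\delta_k$ when $j<k$, only those $l$ with $2^l\le1/\delta_k$ occur. Summation over $l$ completes the proof.
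\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}(b)]
Necessity follows from Theorem \ref{main}, since $S_J\le S_\N$. Conversely, we write $\log(1/s)=\log2+\int_s^{1/2}t^{-1}dt$ and use \eqref{mass} to see that
\[
\Lambda_k\le1+\psi(1/2)\log2+\int_0^{1/2}\frac{\psi(t)}t\,dt.
\]
Thus $(\Lambda_k)$ is bounded, and part (a) applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{dini}(c)]
We use discrete versions of the classical Cantor sets of zero capacity (cf.\ \cite[Section IV]{car}). Let $\nu(l)$ be the integer part of $\log_2\{\psi(1)/\psi(2^{-l})\}$. The hypotheses on $\psi$ give $\nu(0)=0$, $\nu(l)-\nu(l-1)\in\{0,1\}$, and
\begin{equation}\label{nu}
2^{-\nu(l)}\le\frac{2\psi(2^{-l})}{\psi(1)},\qquad\sum_l2^{-\nu(l)}=\infty.
\end{equation}
For positive integers $N<L$, let $Z$ be the set of sums $\sum_{l=1}^Le_l2^{-l}$, where $e_l\in\{0,1\}$, and $e_l=0$ whenever $l\le N$ and $\nu(l)=\nu(l-1)$. A dyadic interval $[a2^{-l},(a+1)2^{-l})$ which meets $Z$ contains exactly the proportion $2^{-\nu(l)}$ of $Z$ if $l\le N$, and at most that proportion if $N<l\le L$. When $l\le N$ it contains at least two points of $Z$.

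Let $c=\min\{1,\psi(1)\}/6$. For $p\in\N$ put $\delta=4^{-p}$, and let the $p$th \emph{ring} consist of the discs with centres
\[
(1-\delta)\exp(2\pi i\delta z)\qquad(z\in Z+\mathbb Z)
\]
and radius $\delta\exp(-\#Z/c)$. Each has weight $c/\#Z$. The integer $N=N(p)$ will be chosen below. Since $\#Z\ge2^{L-N}$, we can then take $L=L(p)$ so large that $\exp(-\#Z/c)<2^{-L}$.

Two centres $x,x'$ of this ring have parameters $z,z'$ with $|z-z'|\le1/(2\delta)$, and then
\begin{equation}\label{chord}
2\delta|z-z'|\le|x-x'|\le2\pi\delta|z-z'|.
\end{equation}
Centres of other rings are at distance at least $3\delta/4$ from $x$. It follows that all the discs are disjoint. They define a champagne subregion for which \eqref{balls} holds with $\theta=1/2$. We check the three required properties.

\begin{itemize}
\item[(i)] \emph{Condition \eqref{mass} holds.} Let $x_k$ have parameter $z$. Only centres of the same ring with $0<|z'-z|\le t/2$ can occur in \eqref{mass}, and there are none if $t<2^{-L}$. Otherwise choose $l\le L$ with $2^{-l}\le t<2^{1-l}$. The parameters $z'$ lie in at most three dyadic intervals of length $2^{-l}$. By \eqref{nu}, their total weight is at most $3c2^{-\nu(l)}\le\psi(t)$.

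\item[(ii)] \emph{$S_\N(y)=\infty$ for every $y\in\partial B$.} Write $y=\exp(2\pi i\delta s)$. The centres of the $p$th ring with parameters in $[s,s+1)$ have total weight $c$ and lie within $8\delta$ of $y$. So each ring contributes at least $c/64$ to $S_\N(y)$.

\item[(iii)] \emph{$E$ is avoidable for a suitable choice of $N(p)$.} Let $V_p=\sum w_jG\sigma_j$, the sum being over the $p$th ring. Then
\[
V_p(0)=\frac c\delta\log\frac1{1-\delta}\le2c\le\frac13.
\]
For distinct centres $x_j,x_k$ of this ring, \eqref{green} and \eqref{chord} give
\[
G_{jk}\ge\log^+\frac1{2\pi|z-z'|}\ge(\log2)\,\#\{l\ge4:|z-z'|\le2^{-l}\}.
\]
Fix $x_k$, with parameter $z$. For $l\le N$, the other parameters in the dyadic interval of length $2^{-l}$ containing $z$ carry weight at least $c2^{-\nu(l)}/2$. Hence
\[
\int V_p\,d\sigma_k\ge\frac{c\log2}2\sum_{l=4}^N2^{-\nu(l)}.
\]
By \eqref{nu} we can choose $N(p)$ so that the right side is at least $c_12^p$, where $c_1=c_1(2,1/2)$. By Lemma \ref{harnack}, $V_p\ge2^p$ on the discs of the $p$th ring. The superharmonic function $\sum_p2^{-p}V_p$ is then at least $1$ on $E$, and so $\omega(E)\le1/3$.\qedhere
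\end{itemize}
\end{proof}

\nt\emph{Details of Remark \ref{strict}}.
Suppose that \eqref{sep} holds. The discs $B(x_j,\varepsilon\delta_j\sqrt{w_j}/2)$ are then pairwise disjoint. If $0<|x_j-x_k|\le t\delta_k$ and $t\le1/2$, then $\delta_j\ge\delta_k/2$ and the $j$th of these discs lies in $B(x_k,3t\delta_k/2)$. Comparing areas, we obtain \eqref{mass} with $\psi(t)=36\varepsilon^{-2}t^2$.

For the example, carry out the above construction with $\psi(t)=t$, $N(p)=1$ and $L(p)=2p$. The $p$th ring now consists of $16^p$ equally spaced discs of weight $4^{-p}/6$. Properties (i) and (ii) did not depend on the choice of $N(p)$, so $E$ is unavoidable by Corollary \ref{dini}(b).

Suppose that some discs are deleted and some radii are reduced, and that the resulting weights $w_k'$ satisfy \eqref{sep}. Adding the distances between consecutive remaining centres of the $p$th ring, we see that $\sum\delta_k\sqrt{w_k'}\le C(\varepsilon)$ on that ring. Since $\sqrt{w'_k}\le2^{-p}$ there, it follows that
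\[
\int_{\partial B}\sum_k\frac{\delta_k^2}{|y-x_k|^2}\,w_k'\,d\sigma(y)\le\sum_k\delta_kw_k'\le C(\varepsilon)\sum_p2^{-p}<\infty.
\]
By Theorem A(a), the resulting configuration is avoidable.

\end{document}
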